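\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}

\title[Sharp bounds for integer-valued definable functions]{Sharp bounds for integer-valued definable functions in $\R_{\text{an},\exp}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We sharpen two theorems of Jones and Qiu on unary functions definable in $\R_{\text{an},\exp}$. If such a function is $o(2^x)$, and its value at $n$ is within $o(\varphi^{-n})$ of an integer, where $\varphi$ is the golden ratio, then these integers are eventually the values of a polynomial. Both bounds are optimal, and we characterize the optimal growth rate for every other exponential error term. For functions taking integer values on a set with counting function $A(x)\asymp x/(\log x)^\lambda$, we reduce the exponent $2\lambda+2$ in the growth condition of Jones and Qiu to $\lambda$, which is optimal for every such set. For a random set the exact threshold is almost surely $4^{A(x)}$.
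\end{abstract}

\maketitle

\section{Introduction}

In \cite{Wilkie}, improving on work with Jones and Thomas \cite{JTW}, Wilkie proved a version of P\'olya's theorem for functions definable in the o-minimal structure $\R_{\text{an},\exp}$ (see \cite{vdDMiller}). From now on, definable refers to this structure, with parameters. Wilkie's theorem says that a definable function which maps positive integers to integers, and is $O(C^x)$ for some $C<2$, is eventually a polynomial. Bhardwaj, McCulloch, Ramachandran and Woo \cite{BMRW} later classified the functions that occur for $C$ slightly larger than $2$.

Jones and Qiu \cite{JQ} weakened the integrality assumption in two ways, and as far as we know their two results have not been improved since. In the first, $f(n)$ need only lie within $O(e^{-3n})$ of an integer $m_n$. They show that $m_n$ is eventually given by a polynomial, provided that $f(x)=O(e^{\delta x})$ for a small unspecified $\delta>0$. We obtain the optimal form of this. Let $\varphi=(1+\sqrt5)/2=e^{0.481\ldots}$.

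\begin{thm}\label{golden}
Let $f:[0,\infty)\to\R$ be definable, with $f(x)=o(2^x)$. If $m_1,m_2,\ldots$ are integers such that
\[
f(n)-m_n=o(\varphi^{-n}),
\]
then there is a polynomial $Q$ with $m_n=Q(n)$ for all large $n$.
\end{thm}

Neither $o$ can be replaced by $O$. This is shown by the functions $2^x$ and $\varphi^x$, since $\varphi^n+(-1/\varphi)^n$ is an integer.

Larger errors can be allowed, at the cost of slower growth. For $0<\rho<1<C$ put
\[
K(C,\rho)=\{w\in\C:|w|\le\rho\}\cup[0,C].
\]
Let $\beta(\rho)$ be the infimum of those $C$ for which $K(C,\rho)$ contains all the conjugates of some algebraic integer other than $0$ and $1$.

\begin{thm}\label{range}
Let $0<\rho<1$ and $1<C<\beta(\rho)$. If $f$ is definable, $f(x)=O(C^x)$, and $f(n)-m_n=O(\rho^n)$ with $m_n\in\Z$, then $m_n$ is eventually given by a polynomial. This is false for every $C>\beta(\rho)$. We have $\beta(\rho)=2$ for $\rho<1/\varphi$ and $\beta(1/\varphi)=\varphi$, and for all $\rho$
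\[
\Big(1+\sqrt{1-\rho^2}\Big)^{1/2}\le\beta(\rho)\le\Big(1+\sqrt{1-\rho}\Big)^2 .
\]
\end{thm}

So the $3$ in the theorem of Jones and Qiu can be replaced by any $D>0$, and as $D\to0$ the best $\delta$ has exact order $\sqrt D$.

The second result in \cite{JQ} concerns a set $\A$ of positive integers whose counting function $A(T)=\#\A\cap[0,T]$ satisfies
\begin{equation}\label{density}
A(T)\asymp\frac{T}{(\log T)^\lambda}
\end{equation}
for some $\lambda>0$. It says that a definable analytic function taking integer values on $\A$ is a polynomial if it is $O(\exp(x/(\log x)^\mu))$ for some $\mu>2\lambda+2$. We show that $\mu>\lambda$ is enough, and that no $\mu<\lambda$ is enough for any such $\A$.

\begin{thm}\label{sparse}
If $\A$ satisfies \eqref{density} then there are $c,c'>0$ such that the following hold.
\begin{enumerate}
\item A definable function $f$ which takes integer values on $\A$ and satisfies
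\[
|f(x)|\ll\exp\left(\frac{cx}{(\log x)^\lambda\log\log x}\right)
\]
is eventually a polynomial.
\item There are continuum many definable analytic $f:[0,\infty)\to\R$ which are not polynomials, take integer values on $\A$, and satisfy
\[
|f(x)|\ll\exp\left(\frac{c'x\log\log x}{(\log x)^\lambda}\right).
\]
\end{enumerate}
\end{thm}

Theorem \ref{general} below extends the first part to much thinner sets, and to values which are only exponentially close to integers.

For well distributed sets we can be more precise. Call $\A$ \emph{regular} if
\begin{equation}\label{regular}
A(T)=\frac{\kappa T}{(\log T)^\lambda}+O\left(\frac{T}{(\log T)^{\lambda+1}}\right)
\end{equation}
for some $\kappa,\lambda>0$. The primes form a regular set. For $C>1$ let $\F(\A,C)$ be the set of germs at $+\infty$ of definable $f$ such that $f(x)=O(C^{A(x)})$ and $f(n)\in\Z$ for all large $n\in\A$.

\begin{thm}\label{countable}
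If $\A$ is regular then $\F(\A,C)$ is countable for $C<4$, and has the cardinality of the continuum for $C>4$.
\end{thm}

One would like to know that the countably many functions here are all polynomials. We prove this for almost every $\A$, in particular for Cram\'er's model of the primes.

\begin{thm}\label{random}
Fix $\kappa,\lambda>0$, and form $\A$ by including each $n\ge2$ independently with probability $p_n=\min\{1,\kappa(\log n)^{-\lambda}\}$. Then, almost surely, $\F(\A,C)$ consists of polynomials for every $C<4$, and for no $C>4$.
\end{thm}

For the primes themselves we fall short of this. Our results place the threshold for being a polynomial between $\exp(c\pi(x)/\log\log x)$ and $(4+\epsilon)^{\pi(x)}$, and we have not been able to remove the factor $\log\log x$.

We say a little about the proofs. As in \cite{JQ} and \cite{BMRW}, complex analysis enters through Wilkie's approximation of a definable function by a function analytic in a half-plane. For Theorems \ref{golden} and \ref{range} we replace the transcendence method of \cite{JQ} by P\'olya's rationality criterion, in the way that Pisot \cite{Pisot1} treated almost integer-valued entire functions. The two bounds for $\beta(\rho)$ come from the power series introduced by Dimitrov \cite{Dimitrov} for the Schinzel--Zassenhaus conjecture, and from a theorem of Rumely \cite{Rumely}. For the first part of Theorem \ref{sparse} we follow \cite{JQ} in using Waldschmidt's method \cite{Waldschmidt}; see also Fletcher and Langley \cite{FL} for functions in a half-plane and sets of positive density. The gain comes from a different choice of degrees, together with a sharp bound for Wilkie's approximation, which we obtain from Schottky's theorem. Our examples are constructed by interpolation, using convergent power series in finitely many slowly decaying exponentials. Finally, below the threshold $4$, each value $f(n)$ can be predicted very accurately from the earlier values of $f$ on $\A$. This gives countability, much as in Pisot's work \cite{Pisot2} on powers modulo one. If $\A$ is random, the prediction cannot depend on whether $n$ belongs to $\A$, and this forces $f(n)$ to be close to an integer for nearly all $n$.

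\section{Preliminaries}

By o-minimality, a definable function has eventually constant sign, and two definable functions which agree on an unbounded set agree eventually. We also use the elementary fact that an element of $\Q(X)$ taking integer values at infinitely many integers is a polynomial.

Our first estimate is standard (see \cite[Lemma 2.1]{JQ}).

\begin{lemma}\label{binomial}
For $z\in\C$ and integers $0\le i\le L$ with $L\ge1$ we have $\abs{\binom zi}\le\big(e(|z|+L)/L\big)^L$.
\end{lemma}

Next we need a Schwarz lemma with approximate zeros. For $\theta\in(0,1)$ let $\Omega$ be the union of the discs $|z-x|<x/4$ with $x\in[\theta,2]$. This is a bounded convex domain.

\begin{lemma}\label{schwarz}
There is an $\omega\in(0,1)$, depending only on $\theta$, with the following property. Suppose that $\phi$ is analytic on $T\Omega$ with $|\phi|\le V$, and that $|\phi|\le v$ at $k\ge1$ distinct integers in $[\theta T,T]$. Then
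\[
|\phi(x)|\le\omega^kV+2(6eT/k)^kv\qquad\text{for }x\in[\theta T,2T].
\]
\end{lemma}

\begin{proof}
Call the integers $n_1<\dots<n_k$, and let $p$ be the polynomial of degree less than $k$ which agrees with $\phi$ at them. We have $\prod_{j\ne i}|n_i-n_j|\ge(i-1)!(k-i)!$, and $|z-n_j|\le3T$ on $T\Omega$. So by Lagrange's formula
\[
|p|\le v\frac{(6T)^{k-1}}{(k-1)!}\le(6eT/k)^kv
\]
on $T\Omega$. Map $\Omega$ conformally onto the unit disc, and let $\omega<1$ be the diameter of the image of $[\theta,2]$ in the pseudohyperbolic metric. Dividing $\phi-p$ by the Blaschke product corresponding to $n_1,\dots,n_k$ gives $|\phi(x)-p(x)|\le\omega^k\sup_{T\Omega}|\phi-p|$, and the lemma follows.
\end{proof}

The remaining results concern logarithmic capacity. The map $w\mapsto w+\rho^2/w$ takes the complement of $K(C,\rho)$ conformally onto the complement of $[-2\rho,C+\rho^2/C]$. The capacity of an interval is a quarter of its length, so
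\begin{equation}\label{capacity}
\operatorname{cap}K(C,\rho)=\frac{(C+\rho)^2}{4C}.
\end{equation}
This increases with $C$, and equals $1$ when $C=(1+\sqrt{1-\rho})^2$.

\begin{thm}[P\'olya, Fatou]\label{polya}
Let $K\subseteq\C$ be compact, with connected complement and capacity less than $1$. If a series $\sum m_nw^{-n}$ with integer coefficients continues analytically from a neighbourhood of $\infty$ to $\C\setminus K$, then it is a rational function. Its nonzero poles are algebraic integers, and every conjugate of a pole is a pole.
\end{thm}

Rationality is proved in \cite{Polya}, and the last sentence is Fatou's lemma \cite[Chapter I]{Salem}. In the other direction we have the following special case of \cite[Theorem 0.3]{Rumely}.

\begin{thm}[Rumely]\label{rumely}
Let $K$ be the union of a closed disc centred at $0$ and a compact real interval. If $K$ has capacity greater than $1$ then infinitely many algebraic integers have all their conjugates in $K$.
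\end{thm}

\section{Functions with values near integers}

We use Wilkie's theorem on approximate continuation \cite{Wilkie} in the form given in \cite[Proposition 2.5]{BMRW}.

\begin{thm}[Wilkie]\label{wilkie}
Let $f$ be definable, with $f(x)=O(C^x)$ for some $C>1$, and let $D,\epsilon>0$. Then there are $a>0$ and a function $g$, analytic on $\Re z>a$, such that
\begin{enumerate}
\item $|f(x)-g(x)|<e^{-Dx}$ for $x>a$,
\item $|g(z)|\le C^{\Re z}e^{\epsilon|z|}$ for $\Re z>a$.
\end{enumerate}
\end{thm}

\begin{propn}\label{recurrence}
Let $0<\rho<1<C$ with $(C+\rho)^2<4C$. Suppose that $f$ is definable, that $f(x)=O(C^x)$, and that $f(n)-m_n=O(\rho^n)$ with $m_n\in\Z$. Then for large $n$
\[
m_n=\sum_{\alpha\in S}Q_\alpha(n)\alpha^n,
\]
where $S\subseteq K(C,\rho)$ is a finite set of nonzero algebraic integers, closed under conjugation, and the $Q_\alpha$ are nonzero polynomials.
\end{propn}

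\begin{proof}
By \eqref{capacity}, Theorem \ref{polya} and partial fractions, it suffices to continue $\sum m_nw^{-n}$ to the complement of $K(C,\rho)$. Let $0<\epsilon<1$, apply Theorem \ref{wilkie} with $e^{-D}=\rho$, and fix an integer $N>a+1$. The series $\sum_{n\ge N}(m_n-g(n))w^{-n}$ converges for $|w|>\rho$, and $\sum_{n\ge N}g(n)w^{-n}$ converges for $|w|>Ce^\epsilon$. For real $w<-Ce^\epsilon$ we have the Lindel\"of representation
\[
\sum_{n\ge N}g(n)w^{-n}=\frac i2\int_{N-\frac12-i\infty}^{N-\frac12+i\infty}\frac{g(z)(-w)^{-z}}{\sin\pi z}\,dz,
\]
as we see by moving the line of integration to the right. The integral converges locally uniformly for $|\arg(-w)|<\pi-\epsilon$. So $\sum m_nw^{-n}$ continues to the complement of
\[
\{|w|\le\rho\}\cup\{|w|\le Ce^\epsilon,\ |\arg w|\le\epsilon\}.
\]
These complements are connected, and as $\epsilon\to0$ they increase to the complement of $K(C,\rho)$.
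\end{proof}

\begin{lemma}\label{list}
The algebraic integers having all their conjugates in $K(2,1/\varphi)$ are $0,1,2,\varphi$ and $-1/\varphi$.
\end{lemma}

\begin{proof}
Let $W(w)=w^4(w-1)(w-2)(w^2-w-1)$. It is enough to show that $|W|<1$ on $K(2,1/\varphi)$. For then, if $\alpha$ is such an algebraic integer, the norm of $W(\alpha)$ is an integer of modulus less than $1$, so $W(\alpha)=0$.

If $w=e^{is}/\varphi$ then $w-1/w=-\cos s+i\sqrt5\sin s$, and so
\[
|w-1-1/w|^2=6+2\cos s-4\cos^2s\le25/4.
\]
As $|w-1|\le\varphi$ and $|w-2|\le\varphi^2$, we get $|W(w)|\le\frac52\varphi^{-2}<1$. By the maximum principle this holds throughout the disc.

On $[0,1]$ we have $|w(w-1)|\le\frac14$, so $|W|\le\frac14\cdot2\cdot\frac54<1$. On $[1,1.95]$ put $u=w^2-w\in[0,2]$. Then
\[
|W(w)|=\frac{w^3}{w+1}\,|u(u-1)(u-2)|\le2.52\cdot\frac{2}{3\sqrt3}<1.
\]
Finally, on $[1.95,2]$ we have $|W|\le16\cdot0.05<1$.
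\end{proof}

\begin{proof}[Proof of Theorem \ref{golden}]
Since $(2+1/\varphi)^2=\varphi^4<8$, Proposition \ref{recurrence} and Lemma \ref{list} give real polynomials $Q_1,\dots,Q_4$ such that
\[
m_n=Q_1(n)+Q_2(n)2^n+Q_3(n)\varphi^n+Q_4(n)(-1/\varphi)^n
\]
for large $n$, where $Q_3=0$ if and only if $Q_4=0$. As $m_n=o(2^n)$, we have $Q_2=0$. The function
\[
r(x)=\varphi^x\big(f(x)-Q_1(x)-Q_3(x)\varphi^x\big)
\]
is definable, and $r(n)=(-1)^nQ_4(n)+o(1)$. Since $r$ has eventually constant sign, $Q_4=0$. Hence $Q_3=0$ too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
The stated values of $\beta$ follow from Lemma \ref{list}, and the upper bound follows from \eqref{capacity} and Theorem \ref{rumely}. So if $1<C<\beta(\rho)$ then Proposition \ref{recurrence} applies. By the definition of $\beta(\rho)$ we have $S\subseteq\{1\}$, and so $m_n$ is eventually given by a polynomial.

Now let $C>\beta(\rho)$, and let $\alpha_1,\dots,\alpha_d\in K(C,\rho)$ be the conjugates of an algebraic integer other than $0$ and $1$, with $|\alpha_1|$ maximal. The only root of unity in $K(C,\rho)$ is $1$, so $|\alpha_1|>1$ by Kronecker's theorem. Conjugates of modulus greater than $\rho$ are real and positive, so $\alpha_1>|\alpha_i|$ for $i>1$. Put
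\[
f(x)=\sum_{|\alpha_i|>\rho}\alpha_i^x,\qquad m_n=\sum_{i=1}^d\alpha_i^n .
\]
These satisfy the hypotheses, but $m_n\sim\alpha_1^n$ is not eventually given by a polynomial.

For the lower bound we keep this notation. By \cite[Proposition 2.2]{Dimitrov}, the expansion of
\[
\Big(\prod_{i=1}^d(1-\alpha_i^2/w)(1-\alpha_i^4/w)\Big)^{1/2}
\]
in powers of $1/w$ has integer coefficients. It continues to the complement of $K(C^4,\rho^2)$ in the Riemann sphere, since this complement is simply connected and contains no zero or pole of the product. And it is not rational, since $\alpha_1^4$ is a simple zero of the product. So Theorem \ref{polya} and \eqref{capacity} give $C^4\ge(1+\sqrt{1-\rho^2})^2$, as required.
\end{proof}

\section{Functions taking integer values on a sparse sequence}

Here we need an approximate continuation whose size is controlled by that of $f$ itself.

\begin{propn}\label{schottky}
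Let $f$ be definable, with $f(x)=O(e^{\epsilon x})$ for every $\epsilon>0$. Then there are $c>0$ and a function $g$, analytic on a right half-plane, such that for all large $x$
\begin{enumerate}
\item $|f(x)-g(x)|\le e^{-x}$,
\item $|g(z)|\le c(1+|f(x)|)^3$ whenever $|z-x|\le x/4$.
\end{enumerate}
\end{propn}

\begin{proof}
Replacing $f$ by $3\pm f$, we may assume that $f\ge3$ eventually. Let $0<\epsilon<1/8$. Apply Theorem \ref{wilkie}, with $D=1$ and $C=e^\epsilon$, to $f$, $1/f$ and $1/(f-1)$. We get functions $g,g_0,g_1$, each bounded by $e^{2\epsilon|z|}$. For $j=0,1$ put $u_j=(g-j)g_j-1$. On the real axis
\[
u_j=(g-f)g_j+(f-j)\Big(g_j-\frac1{f-j}\Big),
\]
so $|u_j(x)|\le e^{-x/2}$ for large $x$. Thus for large $x$ we have $|u_j|\le e^{8\epsilon x}$ on the disc $|z-x|\le3x/4$, and $|u_j|\le e^{-x/8}$ on its real diameter. The two constants theorem, applied in each half of the disc, gives an absolute constant $\sigma>0$ such that
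\[
\log|u_j(z)|\le-\sigma x/8+8\epsilon x\qquad\text{for }|z-x|\le x/2.
\]
We fix $\epsilon<\sigma/64$. Then $|u_j|<1$ on this smaller disc, and so $g$ omits the values $0$ and $1$ there.

Schottky's theorem, in the form due to Ahlfors \cite{Ahlfors}, says that an analytic function $G$ on the unit disc which omits $0$ and $1$ satisfies
\[
\log|G(\zeta)|\le\frac{1+|\zeta|}{1-|\zeta|}\big(7+\log^+|G(0)|\big).
\]
Taking $G(\zeta)=g(x+\zeta x/2)$ and $|\zeta|\le1/2$ gives (2).
\end{proof}

We can now prove a general form of the first part of Theorem \ref{sparse}. In it, $\A$ is not assumed to satisfy \eqref{density}.

\begin{thm}\label{general}
For each $\theta\in(0,1)$ there is a $B>0$ such that the following holds. Let $h(x)$ be a function which, for large $x$, increases to $\infty$ while $h(x)/x$ decreases to $0$. Put $t(x)=h(x)\log(x/h(x))$, and suppose that
\[
\#\A\cap[\theta T,T]\ge B^2t(T)
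\]
for all large $T$. Let $f$ be definable with $f(x)=O(e^{h(x)})$, and suppose that there are $D>0$ and integers $m_n$ with $f(n)-m_n=O(e^{-Dn})$ for $n\in\A$. Then there is an algebraic function $\psi$ with $m_n=\psi(n)$ for all large $n\in\A$. If $A(T)/\sqrt T$ is unbounded then $\psi$ is a polynomial.
\end{thm}

\begin{proof}
Take $\omega$ from Lemma \ref{schwarz}, and $B\ge6$ with $B\log(1/\omega)\ge68$. We may assume that $D\le1$. Take $g$ from Proposition \ref{schottky}. Note that $t$ increases to $\infty$, that $t(T)=o(T)$, and that $h(2T)\le2h(T)$. Let $T_0$ be large and put
\[
L=\lceil Bh(T_0)\rceil,\qquad M=\lceil B\log(T_0/h(T_0))\rceil,\qquad k(T)=\lfloor B^2t(T)/2\rfloor .
\]
The estimates below hold for all $T\ge T_0$, once $T_0$ is large enough.

We have $L\le2Bh(T)\le T$ and $M\le2B\log(T/h(T))$. The function $u\log(4eT/u)$ increases on $(0,T]$, so for $|z|\le3T$ and $i\le L$ Lemma \ref{binomial} gives
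\begin{equation}\label{xbound}
\abs{\binom zi}\le(4eT/L)^L\le\left(\frac{2eT}{Bh(T)}\right)^{2Bh(T)}\le e^{2Bt(T)}.
\end{equation}
For $z\in T\Omega$ and $n\in\A\cap[\theta T,2T]$, both $|g(z)|$ and $|m_n|$ are at most $e^{7h(T)}$. So for $j\le M$
\begin{equation}\label{ybound}
|g(z)|^j,\ |m_n|^j\le e^{14Bt(T)}.
\end{equation}

We construct a nonzero polynomial
\[
P(X,Y)=\sum_{i=0}^L\sum_{j=0}^Mp_{i,j}\binom XiY^j,\qquad p_{i,j}\in\Z,
\]
such that $P(n,m_n)=0$ at $k(T_0)$ points $n\in\A\cap[\theta T_0,T_0]$. The number $U=(L+1)(M+1)$ of unknowns satisfies $2k(T_0)\le U\le9B^2t(T_0)$. By \eqref{xbound}, \eqref{ybound} and Siegel's lemma there is a solution with $|p_{i,j}|\le Ue^{16Bt(T_0)}$. Then $M\sum|p_{i,j}|\le e^{17Bt(T)}$. Put $\phi(z)=P(z,g(z))$. It follows that $|\phi|\le e^{33Bt(T)}$ on $T\Omega$, and that for $n\in\A\cap[\theta T,2T]$
\begin{equation}\label{close}
|\phi(n)-P(n,m_n)|\le e^{33Bt(T)}|g(n)-m_n|\le e^{-D\theta T/2}.
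\end{equation}

Suppose that $T\ge T_0$ and that $P(n,m_n)=0$ at $k=k(T)$ points of $\A\cap[\theta T,T]$. By \eqref{close} and Lemma \ref{schwarz}, for every $n\in\A\cap[\theta T,2T]$ we have
\[
|P(n,m_n)|\le\omega^ke^{33Bt(T)}+3(6eT/k)^ke^{-D\theta T/2}.
\]
By our choice of $B$ the first term is at most $\omega^{-1}e^{-t(T)}$. Since $k=o(T)$ we have $(6eT/k)^k=e^{o(T)}$. So the integer $P(n,m_n)$ has modulus less than $1$, and vanishes. In particular our supposition holds with $2T$ in place of $T$. By induction, $P(n,m_n)=0$ for all $n\in\A$ with $n\ge\theta T_0$.

We finish as in \cite{JQ}. For large $x$ the real solutions of $P(x,y)=0$ lie on finitely many algebraic branches $y=\psi(x)$. If $m_n=\psi(n)$ for infinitely many $n\in\A$ then $|f(x)-\psi(x)|\le e^{-Dx/2}$ eventually, by o-minimality. Distinct algebraic functions cannot be exponentially close, so a single branch $\psi$ accounts for all large $n\in\A$. If $\psi$ has degree at least $2$ over $\Q(x)$ then $\psi(n)$ is rational for only $O(\sqrt T)$ positive integers $n\le T$, by the quantitative form of Hilbert's irreducibility theorem \cite[\S9.7]{Serre}. So if $A(T)/\sqrt T$ is unbounded then $\psi\in\Q(x)$, and hence $\psi$ is a polynomial.
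\end{proof}

\begin{proof}[Proof of Theorem \ref{sparse}(1)]
By \eqref{density} there are $\theta\in(0,1)$ and $c_0>0$ such that $\#\A\cap[\theta T,T]\ge c_0T/(\log T)^\lambda$ for large $T$. For $h(x)=cx/((\log x)^\lambda\log\log x)$ we have $t(x)\sim c\lambda x/(\log x)^\lambda$. So if $c<c_0/(\lambda B^2)$ then Theorem \ref{general} applies with $m_n=f(n)$. Thus $f$ agrees with a polynomial on an unbounded set, and hence eventually.
\end{proof}

\section{Functions constructed by interpolation}

In this section we construct the examples for Theorems \ref{sparse} and \ref{countable}. We start with a supply of closely spaced exponents.

\begin{lemma}\label{monoid}
For each positive integer $N$ there is a finitely generated additive monoid $\Lambda\subseteq[0,\infty)$ which meets $[b,b+b^{-N}]$ for all large real $b$.
\end{lemma}

\begin{proof}
Put $l=2N+1$, let $\xi\in(\frac13,\frac12)$ satisfy $\xi^l=1-2\xi$, and let $\Lambda$ be generated by $1,\xi,\dots,\xi^{l-1}$. From $\xi^{j+l}=\xi^j-2\xi^{j+1}$ it follows by induction that $\xi^j$ is an integer combination of the generators with coefficients of modulus at most $3^{j/(l-1)}$. For large $b$ put $J=\lceil N\log_2b\rceil$ and $R=\lceil2J\,3^{J/(l-1)}\rceil$, so that $R=o(b)$. The greedy expansion in powers of $\xi$ gives
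\[
b+b^{-N}-R(1+\xi+\dots+\xi^{l-1})=d_0+\sum_{j=1}^Jd_j\xi^j+r,
\]
where $d_0$ is a nonnegative integer, $d_1,\dots,d_J\in\{0,1,2\}$, and $0\le r<\xi^J\le b^{-N}$. By the choice of $R$, the number $b+b^{-N}-r$ lies in $\Lambda$.
\end{proof}

We need two facts about sums $S(b)=\sum_{j=1}^kc_je^{-z_jb}$, with real $c_j$ and $0<z_1<\dots<z_k$. The first is Newman's inequality \cite{Newman},
\begin{equation}\label{newman}
\sup_{b\ge0}|S'(b)|\le11(z_1+\dots+z_k)\sup_{b\ge0}|S(b)|.
\end{equation}
The second is the classical distance formula from the proof of M\"untz's theorem (see \cite[\S4.2]{BE}), which gives
\begin{equation}\label{muntz}
|c_k|\le\sqrt{2z_k}\prod_{j<k}\frac{z_k+z_j}{z_k-z_j}\,\|S\|_{L^2(0,\infty)}.
\end{equation}
We write $\|Q\|_1$ for the sum of the moduli of the coefficients of a polynomial $Q$.

\begin{propn}\label{interpolation}
Let $0<y_1<y_2<\cdots$ satisfy $y_k\asymp k$, let $\gamma\in(0,1)$, and put
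\[
\Pi_k=\prod_{j<k}\frac{y_k+y_j}{y_k-y_j}.
\]
Then there are $\tau_1,\dots,\tau_l>0$ and polynomials $Q_k\in\R[U_1,\dots,U_l]$, with $\|Q_k\|_1\le\gamma^{-k}\Pi_ke^{o(k)}$, such that the functions
\[
q_k(y)=Q_k\big(e^{-\tau_1y^\gamma},\dots,e^{-\tau_ly^\gamma}\big)
\]
satisfy $q_k(y_j)=0$ for $j<k$ and $q_k(y_k)=1$.
\end{propn}

\begin{proof}
Take $\Lambda$ from Lemma \ref{monoid} with $N\ge6/(1-\gamma)$, and let $\tau_1,\dots,\tau_l$ be its generators. Put $z_j=y_j^\gamma$. For fixed $k$ and $b\in\Lambda$ let $\mathbf v_b=(e^{-z_1b},\dots,e^{-z_kb})$. This is the vector of values at $y_1,\dots,y_k$ of a monomial in the $e^{-\tau_iy^\gamma}$. So our task is to write $\mathbf e=(0,\dots,0,1)$ as a finite linear combination of the $\mathbf v_b$, with control on the coefficients. The $\mathbf v_b$ span $\R^k$, since a nonzero sum $S$ as above has finitely many real zeros. So we need only consider large $k$.

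Put $b_0=k^{(1-\gamma)/2}$. Given $S$, let $\sigma=\sup_{b\ge b_0}|S(b)|$. By \eqref{newman} we have $|S'|\ll k^2\sigma$ on $[b_0,\infty)$. And $\Lambda$ meets $[b,b+k^{-3}]$ for every $b\ge b_0$. Hence $\sigma\le2\sup_\Lambda|S|$. Applying \eqref{muntz} to $e^{-b}S(b_0+b)$, whose $L^2$ norm is at most $\sigma$, we get
\begin{equation}\label{dual}
|c_k|\le W\sup_\Lambda|S|,\qquad\text{where }W=2e^{b_0z_k}\sqrt{2z_k+2}\prod_{j<k}\frac{z_k+z_j+2}{z_k-z_j}.
\end{equation}
With $s=\frac12\log(y_k/y_j)$, the concavity of $\tanh$ gives
\[
\frac{z_k+z_j}{z_k-z_j}=\coth\gamma s\le\gamma^{-1}\coth s=\gamma^{-1}\frac{y_k+y_j}{y_k-y_j}.
\]
As $z_k\to\infty$ and $b_0z_k=o(k)$, it follows that $W\le\gamma^{-k}\Pi_ke^{o(k)}$.

It remains to see that $\mathbf e/(2W)$ lies in the convex hull of the vectors $\pm\mathbf v_b$. If not, a separating hyperplane gives a nonzero $(c_1,\dots,c_k)$ with $\sup_\Lambda|S|\le c_k/(2W)$. By \eqref{dual}, $S$ then vanishes on $\Lambda$, which is impossible.
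\end{proof}

Now suppose that $\A$ satisfies \eqref{density}. Take $\kappa$ as in \eqref{regular} if $\A$ is regular, and $\kappa=1$ otherwise. With $x_0=e^{\lambda+1}$ put
\[
H(x)=\frac{\kappa(x+x_0)}{(\log(x+x_0))^\lambda}.
\]
This function is positive, analytic and definable on $[0,\infty)$, and satisfies $H'(x)\ge\frac{\kappa}{\lambda+1}(\log(x+x_0))^{-\lambda}$. List the elements of $\A$ as $a_1<a_2<\cdots$ and put $y_k=H(a_k)$. Then $y_k\asymp k$ and $\log a_k\sim\log k$, so
\begin{equation}\label{gaps}
y_{j+1}-y_j\gg(\log k)^{-\lambda}\qquad\text{for }j<k.
\end{equation}
If $\A$ is regular then $H(x)\sim A(x)$ and
\begin{equation}\label{position}
|y_j-j|\ll k/\log k\qquad\text{for }j\le k.
\end{equation}

\begin{lemma}\label{products}
Suppose that $y_1<\dots<y_k$ satisfy \eqref{gaps} and \eqref{position}. Then as $k\to\infty$, uniformly in $i\le k$ and $J\subseteq\{1,\dots,k\}\setminus\{i\}$, we have
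\[
\prod_{j\in J}|y_i-y_j|=e^{o(k)}\prod_{j\in J}|i-j|,\qquad\prod_{j\in J}(y_k+y_j)=e^{o(k)}\prod_{j\in J}(k+j).
\]
\end{lemma}

\begin{proof}
The second estimate is immediate from \eqref{position}. For the first, let $r_j=|y_i-y_j|/|i-j|$. If $|i-j|>k/\sqrt{\log k}$ then $r_j=1+O(1/\sqrt{\log k})$. For the other $j$ we use $(\log k)^{-\lambda}\ll r_j\ll k/|i-j|$, which shows that they contribute $O(k\log\log k/\sqrt{\log k})$ to $\sum|\log r_j|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sparse}(2), and of Theorem \ref{countable} for $C>4$]
Apply Proposition \ref{interpolation} to the $y_k$, with $\gamma$ to be chosen. Suppose that $F$ is a positive definable analytic function on $[0,\infty)$ such that
\begin{equation}\label{summable}
\sum_k\frac{\|Q_k\|_1}{F(a_k)}<\infty.
\end{equation}
For real numbers $c_k$ with $|c_k|\le1/F(a_k)$, the series $\Phi=\sum c_kQ_k$ defines a bounded analytic function on the open unit polydisc. Put
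\[
f(x)=F(x)\,\Phi\big(e^{-\tau_1H(x)^\gamma},\dots,e^{-\tau_lH(x)^\gamma}\big)=F(x)\sum_kc_kq_k(H(x)).
\]
For $x\ge0$ the arguments of $\Phi$ lie in a box $[0,r]^l$ with $r<1$. So $f$ is analytic and definable, and $f=O(F)$. Moreover
\[
f(a_k)=F(a_k)\Big(c_k+\sum_{j<k}c_jq_j(y_k)\Big).
\]
As $c_k$ varies, this covers a closed interval of length $2$. So we can choose $c_1,c_2,\ldots$ in turn to make each $f(a_k)$ an integer of prescribed parity. This gives continuum many functions, which have distinct germs since they are analytic. Only countably many are polynomials, because a polynomial taking integer values on $\A$ has rational coefficients.

It remains to choose $\gamma$ and $F$. By \eqref{gaps} and $y_k\asymp k$ there are constants $c_1',c_2'$ such that, for large $k$,
\[
\Pi_k\le\frac{(c_1'k(\log k)^\lambda)^{k-1}}{(k-1)!}\le(c_2'(\log k)^\lambda)^k.
\]
So \eqref{summable} holds with $\gamma=1/2$ and $F(x)=\exp(c''H(x)\log\log(x+x_0))$, for a sufficiently large $c''$. This proves Theorem \ref{sparse}(2).

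If $\A$ is regular then Lemma \ref{products} gives $\Pi_k=e^{o(k)}\binom{2k-1}{k}=4^{k+o(k)}$. Given $C>4$, choose $\gamma$ and $C'$ with $4/\gamma<C'<C$. Then \eqref{summable} holds with $F(x)=(C')^{H(x)}$, which is $O(C^{A(x)})$.
\end{proof}

\section{Functions taking integer values on a random sequence}

We fix $\kappa$ and $\lambda$, and keep the notation $H$, $a_j$ and $y_j$. The following prediction formula holds at all large integers $n$, whether or not they lie in $\A$.

\begin{propn}\label{prediction}
Let $1<C<4$. There is an $\eta>0$, and a rule assigning real weights $w_{n,a}$ to the elements $a<n$ of any set $\A$ of positive integers, such that
\begin{enumerate}
\item the $w_{n,a}$ depend on $\A$ only through $\A\cap[1,n)$,
\item if $\A$ satisfies \eqref{regular}, and $f$ is definable with $f(x)=O(C^{H(x)})$, then for all large $n$
\[
\Big|f(n)-\sum_{a\in\A,\ a<n}w_{n,a}f(a)\Big|\le e^{-\eta H(n)}.
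\]
\end{enumerate}
\end{propn}

\begin{proof}
Since $\int_0^1\log\frac{1+u}{1-u}\,du=\log4$, we can choose $\theta\in(0,1)$ and $\eta\in(0,1)$ with
\[
\int_\theta^1\log\frac{1+u}{1-u}\,du=\log C+3\eta.
\]
Given $n$, put $Y=H(n)$, let $J$ be the set of $j$ with $\theta Y\le y_j<Y$, and define
\[
\Psi(z)=\prod_{j\in J}\frac{z-y_j}{z+y_j},\qquad w_{n,a_j}=\frac{C^{Y-y_j}\Psi(Y)}{(Y-y_j)\Psi'(y_j)}\quad(j\in J).
\]
The other weights are zero. Then (1) is clear.

Now let $\A$ and $f$ be as in (2), let $n$ be large, and define $k$ by $a_{k-1}<n\le a_k$. Then $k\sim Y$, and $J=\{j_0,\dots,k-1\}$ with $j_0\sim\theta k$. The points $y_1,\dots,y_{k-1},Y$ satisfy \eqref{gaps} and \eqref{position}. So by Lemma \ref{products}
\begin{equation}\label{small}
C^Y\Psi(Y)=C^Ye^{o(k)}\prod_{j\in J}\frac{k-j}{k+j}=e^{-3\eta Y+o(Y)}.
\end{equation}
Put $s=\#J$. For $i\in J$ we have $\prod_{j\in J,\,j\ne i}|i-j|\ge(s-1)!/2^{s-1}$, so the same lemma gives
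\[
\frac1{|\Psi'(y_i)|}\le e^{o(Y)}\frac{(4Y)^{s-1}}{(s-1)!}\le e^{4Y+o(Y)}.
\]
Since $\Psi(Y)/(Y-y_i)\le1$ and $C<e^2$, it follows that
\begin{equation}\label{weights}
1+\sum_{j\in J}|w_{n,a_j}|\le e^{6Y}.
\end{equation}

Put $R=4/\eta$. Apply Theorem \ref{wilkie} to the definable function $f\circ H^{-1}$, with $\epsilon=R^{-2}$ and $D=(6+2\eta)/\theta$. We get a function $g$ analytic on some closed half-plane $\Re z\ge b$, with $b>0$. Let $\Gamma$ be the boundary of $\{z:\Re z\ge b,\ |z|\le RY\}$. By the residue theorem
\begin{equation}\label{residue}
g(Y)-\sum_{j\in J}w_{n,a_j}g(y_j)=\frac{C^Y\Psi(Y)}{2\pi i}\int_\Gamma\frac{g(z)C^{-z}}{(z-Y)\Psi(z)}\,dz.
\end{equation}
On $\Gamma$ we have $|g(z)C^{-z}|\le e^{Y/R}$. On the vertical part $1/|\Psi|\le\big(\frac{\theta Y+b}{\theta Y-b}\big)^k=O(1)$, and on the arc $1/|\Psi|\le\big(\frac{R+1}{R-1}\big)^k\le e^{3Y/R}$. So the integral is $O(e^{\eta Y})$, and by \eqref{small} the right side of \eqref{residue} has modulus at most $e^{-2\eta Y+o(Y)}$. By \eqref{weights}, replacing $g$ by $f\circ H^{-1}$ changes the left side by at most $e^{6Y-D\theta Y}=e^{-2\eta Y}$. This proves (2).
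\end{proof}

\begin{proof}[Proof of Theorem \ref{countable} for $C<4$]
Use Proposition \ref{prediction} with some $C'\in(C,4)$. Each germ in $\F(\A,C)$ has a representative $f$ taking integer values on all of $\A$. There is an $N$ such that, for $n\in\A$ with $n>N$, the value $f(n)$ is the unique integer nearest to $\sum_aw_{n,a}f(a)$. So $N$ and the finitely many integers $f(a)$ with $a\in\A\cap[1,N]$ determine $f$ on $\A$. By o-minimality they determine the germ.
\end{proof}

For Theorem \ref{random} we need one more result on functions close to integers, this time with a subexponential error and a few exceptions.

\begin{lemma}\label{exceptions}
Let $f$ be definable with $f(x)=O(4^{H(x)})$, and let $E$ be a set of positive integers with $\#E\cap[0,T]\ll(\log T)^\lambda$. Suppose that $\eta>0$, and that $v_1,v_2,\ldots$ are integers with $f(n)-v_n=O(e^{-\eta H(n)})$ for $n\notin E$. Then there is a polynomial $Q$ with $v_n=Q(n)$ for all large $n\notin E$.
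\end{lemma}

\begin{proof}
Take $g$ from Proposition \ref{schottky}. For a large integer $T$ put $k=\lfloor\eta H(T)\rfloor$ and
\[
G(z)=\prod_{m\in E\cap[T,4T]}(z-m).
\]
Then $k=o(T)$, and $|G(z)|\le e^{o(k)}$ for $|z|\le5T$. Let $\Delta$ be the forward difference operator. For integers $n\in[T,4T-k]$ we have
\[
|\Delta^k(Gg)(n)|=\abs{\frac{k!}{2\pi i}\int_{|z-n|=n/4}\frac{G(z)g(z)\,dz}{(z-n)(z-n-1)\cdots(z-n-k)}}\le\left(\frac{8k}{T}\right)^ke^{O(k)},
\]
which tends to $0$. Also $|G(n)(g(n)-v_n)|\le e^{-k+o(k)}$ for all integers $n\in[T,4T]$, including those in $E$. So the $k$th differences of $G(n)(g(n)-v_n)$ are at most $2^ke^{-k+o(k)}$ in modulus, and this too tends to $0$.

Hence the $k$th differences of the integers $G(n)v_n$, for $n\in[T,4T]$, vanish. So $v_n=R_T(n)$ for $n\in[T,4T]\setminus E$, where $R_T\in\Q(X)$ has numerator and denominator of degree $o(T)$. The functions $R_T$ and $R_{2T}$ agree at more than $T$ points, so they are equal. Thus a single rational function gives $v_n$ for all large $n\notin E$. As it takes integer values there, it is a polynomial.
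\end{proof}

\begin{proof}[Proof of Theorem \ref{random}]
By Hoeffding's inequality and the Borel--Cantelli lemma, almost surely $A(T)=\sum_{2\le n\le T}p_n+O(T^{2/3})$, and then $\A$ satisfies \eqref{regular}. So the assertion for $C>4$ follows from Theorem \ref{countable}, since $\F(\A,C)$ contains only countably many polynomials.

By a \emph{seed} we mean a rational $C\in(1,4)$ together with a finite nonempty list of integers $v_1,\dots,v_N$. Given a seed, take $\eta$ and the weights from Proposition \ref{prediction}, and for $n>N$ define recursively
\[
s_n=\sum_{a\in\A,\ a<n}w_{n,a}v_a,\qquad v_n=\lfloor s_n+\tfrac12\rfloor.
\]
Let $E$ be the set of $n>N$ with $|s_n-v_n|>e^{-\eta H(n)}$. Whether $n$ lies in $E$ depends only on $\A\cap[1,n)$. So, conditional on $\A\cap[1,n)$, the probability that $n\in E\cap\A$ is $p_n$ if $n\in E$, and $0$ otherwise. L\'evy's conditional Borel--Cantelli lemma \cite[\S12.15]{Williams} now shows that, almost surely,
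\begin{equation}\label{levy}
E\cap\A\text{ is infinite}\qquad\text{or}\qquad\sum_{n\in E}p_n<\infty.
\end{equation}
There are countably many seeds. So almost surely $\A$ satisfies \eqref{regular}, and \eqref{levy} holds for every seed. Fix such an $\A$.

Let $f$ represent a germ in $\F(\A,C_0)$, where $C_0<4$. We may assume that $f$ takes integer values on all of $\A$. Choose a rational $C\in(C_0,4)$, so that $f(x)=O(C^{H(x)})$. Take $N$ so large that for $n>N$ the estimate in Proposition \ref{prediction} holds and $e^{-\eta H(n)}<1/2$. For $n\le N$ put $v_n=f(n)$ if $n\in\A$, and $v_n=0$ otherwise. For this seed, induction on $n$ shows that
\[
|f(n)-s_n|\le e^{-\eta H(n)}\ \text{ for all }n>N,\qquad v_n=f(n)\ \text{ for all }n\in\A.
\]
Hence $E\cap\A$ is empty. By \eqref{levy} the sum $\sum_{n\in E}p_n$ converges, and so $\#E\cap[0,T]\ll(\log T)^\lambda$. For $n>N$ outside $E$ we have $|f(n)-v_n|\le2e^{-\eta H(n)}$. So Lemma \ref{exceptions} gives a polynomial $Q$ such that $f(n)=v_n=Q(n)$ for all large $n\in\A$. By o-minimality, $f=Q$ eventually.
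\end{proof}

\end{document}
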